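\documentclass[english]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\def\Zm{{\mathbb Z}}
\def\Rm{{\mathbb R}}
\def\Tm{{\mathbb T}}
\def\lto{\longrightarrow}
\def\lmto{\longmapsto}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\osc}{osc}
\newenvironment{statement}[1]
{\par\medskip\noindent\textsc{#1. }\itshape}{\par\medskip}

\title[Forced Burgers equation without convexity]
{The asymptotic behaviour of solutions of forced Burgers equation
on the circle without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study scalar conservation laws on the circle whose flux is periodic in
time and is otherwise an arbitrary continuous function. Every bounded entropy
solution converges in $L^1$ to a solution which is either periodic in time or
quasi-periodic with two frequencies. The limit has the period of the forcing
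unless the effective flux is affine near the average of the solution, in which
case the second frequency is the slope of the effective flux. We also obtain
rates of convergence, and a corollary on Hamiltonian flows without twist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Functions on $\Tm=\Rm/\Zm$ are identified with $1$-periodic functions on
$\Rm$. We write $\osc f=\max f-\min f$, and $|\theta|_\Tm$ for the distance
from $\theta$ to $\Zm$. If $f$ depends on $(t,x)$, then $f_t$ stands for
$f(t,\cdot)$, never for a derivative. Throughout, the Hamiltonian
$H(t,x,p):\Rm\times\Tm\times\Rm\lto\Rm$ is \emph{continuous and $1$-periodic
in $t$}. Any further assumption will be stated where it is used.

\subsection{}\label{def}
Our subject is the generalised Burgers equation
\begin{equation}\tag{$B$}
\partial_t y+\partial_x\big(H(t,x,y)\big)=0,\qquad x\in\Tm,
\end{equation}
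together with its integrated form
\begin{equation}\tag{$HJ$}
\partial_t u+H(t,x,\partial_x u)=0,\qquad x\in\Rm .
\end{equation}
A \emph{solution of slope $c$} of $(HJ)$ on a time interval $I$ is a globally
Lipschitz function $u:I\times\Rm\lto\Rm$ which is a viscosity solution in the
interior and satisfies $u(t,x+1)=u(t,x)+c$. We call its derivative
$y=\partial_xu$ a \emph{bounded entropy solution} of $(B)$, of average $c$.
For smooth $H$ this agrees with the definition of Kruzhkov: once $H$ is cut off
for large $|p|$, both notions arise from the same vanishing viscosity
approximation, see \cite{Kr}, \cite{CL}. For the Hamiltonians of the next
paragraph, the identification is made in \cite[3.2]{B}.

\subsection{}\label{tonelli}
Let us call $H$ a \emph{Tonelli} Hamiltonian if it is $C^2$, superlinear in
$p$, with $\partial_{pp}H>0$ and with a complete Hamiltonian flow. For such
Hamiltonians Bernard \cite[1.9 and 1.14]{B}, building on \cite{Be} and
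\cite{BR}, proved that each entropy solution converges in $L^1$ to a solution
which is periodic in time. The period can be taken equal to $1$ if the rotation
number of the characteristics is irrational, and to $q$ if this number is
$p/q$. Periods larger than $1$ do occur \cite{FM}. The proofs rest on
action-minimising curves, and hence on convexity. Our purpose is to remove all
the Tonelli hypotheses.

\subsection{}\label{main}
For $\rho\in\Rm$, let $G_\rho$ be the closure of $\Zm\rho$ in $\Tm$. We say
that $\omega$ is a \emph{$\rho$-quasi-periodic solution} if $\omega=\omega^0$
for some family $\omega^\theta$, $\theta\in G_\rho$, of bounded entropy
solutions on $\Rm\times\Tm$ such that
$$
\omega^\theta_{t+1}=\omega^{\theta+\rho}_t
$$
and such that $\theta\lmto\omega^\theta_t\in L^1(\Tm)$ is continuous, uniformly
in $t$. If $\rho=p/q$ in lowest terms, this simply means that $\omega$ is
$q$-periodic in time.

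\begin{statement}{Theorem}
Let $H$ be continuous and $1$-periodic in $t$, and let
$y:[t_0,\infty)\times\Tm\lto\Rm$ be a bounded entropy solution of $(B)$.
There exist $\rho\in\Rm$ and a $\rho$-quasi-periodic solution $\omega$ such that
$$
\|y_t-\omega_t\|_{L^1}\lto 0\qquad\text{as }t\lto\infty.
$$
\end{statement}

\subsection{}\label{ex1}
Every value of $\rho$ is needed, even for analytic Hamiltonians with
$\partial_{pp}H\neq0$ almost everywhere. Take
$$
H(t,x,p)=\rho p+\tfrac12\cos(2\pi t)\,p^2,\qquad y_0(x)=\tfrac12\sin(2\pi x).
$$
The characteristics $x+\rho t+y_0(x)\sin(2\pi t)/2\pi$ never cross, so the
solution is smooth and $y_n(x)=y_0(x-n\rho)$. If $\rho=p/q$ in lowest terms,
its least integer period is $q$. If $\rho$ is irrational, the sequence $y_{nT}$
diverges for every positive integer $T$.

\subsection{}\label{bd}
In order to identify $\rho$, we consider Hamiltonians for which all solutions
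are bounded:
\begin{equation}\tag{$Bd$}
\text{each }y_0\in L^\infty(\Tm)\text{ is the initial value of a bounded
entropy solution on }[0,\infty).
\end{equation}
We check in \ref{barriers} that $(Bd)$ holds in each of the following cases.
\begin{itemize}
\item[$a.$] $H$ does not depend on $x$ when $|p|$ is large.
\item[$b.$] $H$ does not depend on $t$, and $|H|\lto\infty$ as
$|p|\lto\infty$, uniformly in $x$.
\item[$c.$] $H$ is equal to a Tonelli Hamiltonian when $|p|$ is large.
\end{itemize}
For instance $(p^2-1)^2+V(t,x)$, with $V$ periodic and $C^2$, is of type $c$.
Any given bounded solution is also a solution for a Hamiltonian of type $a$,
obtained by a cut-off.

\subsection{}\label{main2}
Under $(Bd)$ there is a function $\alpha:\Rm\lto\Rm$, the effective Hamiltonian
or effective flux, such that $u(t,x)-cx+\alpha(c)t$ is bounded for every
solution $u$ of slope $c$ on $[0,\infty)$, see \ref{alpha}. It need not be
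convex or differentiable. Its local shape governs the asymptotic behaviour.

\begin{statement}{Theorem}
Assume $(Bd)$ and let $c\in\Rm$.
\begin{itemize}
\item[$i.$] If $\alpha$ is affine on no neighbourhood of $c$, then $(B)$ has
exactly one $1$-periodic solution of average $c$, and all bounded entropy
solutions of average $c$ converge to it in $L^1$.
\item[$ii.$] If $\alpha$ is affine with slope $\rho$ on a neighbourhood of $c$,
then each bounded entropy solution of average $c$ converges in $L^1$ to a
$\rho$-quasi-periodic solution. In particular the limit is $q$-periodic if
$\rho=p/q$.
\item[$iii.$] If $H$ is strictly convex in $p$, then the slope in $ii.$ is
rational.
\end{itemize}
\end{statement}

In the Tonelli case the rotation number is $\alpha'(c)$, so this statement
contains the theorem recalled in \ref{tonelli}. As a non-convex illustration,
suppose that $H(t,-x,-p)=H(t,x,p)$. Then $\alpha$ is even, hence every solution
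of average $0$ converges to a $1$-periodic one.

\subsection{}
Several special cases were known. When $H$ depends only on $p$ we have
$\alpha=H$. Convergence to the average is then due to Lax \cite{Lax} in the
convex case, and it holds as soon as $H$ is not affine near the average, see
Dafermos \cite{Da} and Panov \cite{Pa1}, \cite{Pa2}. Panov also proved
convergence to a travelling wave in the remaining case. Theorem \ref{main2}
extends this alternative to fluxes depending on $t$ and $x$, with $\alpha$ in
the role of $H$. For autonomous non-convex Hamiltonians $H(x,p)$, in any
dimension, convergence of $(HJ)$ to a stationary state has been established
under structural conditions which replace strict convexity, by Barles and
Souganidis \cite{BS}, Barles, Ishii and Mitake \cite{BIM}, and Tran \cite{Tr}.
An example in \cite{BS} shows that it can fail otherwise. For Tonelli
Hamiltonians, the uniqueness of the periodic solution at an irrational rotation
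number is due to E \cite{WE}, and $iii.$ is a form of the differentiability
theorem of Mather \cite{Ma} and Bangert \cite{Ban}. In higher dimension there
are recurrent non-periodic solutions even in the Tonelli case \cite{Ch}.

\subsection{}\label{rate}
The first case of Theorem \ref{main2} can be quantified. Let
$$
D(c,r)=\inf_{\lambda\in\Rm}\ \sup_{|e|\leq r}\ 
\big|\alpha(c+e)-\alpha(c)-\lambda e\big|.
$$
This number vanishes exactly when $\alpha$ is affine on $[c-r,c+r]$.

\begin{statement}{Theorem}
Assume $(Bd)$. Let $u$ and $v$ be solutions of $(HJ)$ of slope $c$ on
$[0,\infty)$, with $v(t+1,x)=v(t,x)-\alpha(c)$, and let
$\delta(t)=\osc(u_t-v_t)$. For all integers $m\geq0$ and $n\geq1$,
$$
D(c,r)\leq \frac{4\,\delta(m)}{n}\qquad\text{whenever }0<r<\delta(m+n).
$$
Suppose that $D(c,r)\geq\kappa r^\beta$ for small $r$, with $\kappa>0$. Then
$\delta(t)=O(t^{-1/(\beta-1)})$ if $\beta>1$, and $\delta(t)$ decays
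exponentially if $\beta=1$.
\end{statement}

Thus the rate is $O(1/t)$ wherever $\alpha$ has a non-zero second derivative.
For $H=|p|^\beta$, $\beta>1$, and $u_0(x)=|x|_\Tm$, the Hopf--Lax formula shows
that the exponent is optimal. Rates of a different kind are known for Tonelli
Hamiltonians with a hyperbolic Aubry set, see \cite{SM} and \cite{CZ}.

\subsection{}\label{auto}
For autonomous equations we obtain an alternative of Poincar\'e--Bendixson
type, which applies to every continuous coercive Hamiltonian $H(x,p)$.

\begin{statement}{Corollary}
Assume that $H$ does not depend on $t$ and satisfies $(Bd)$, and let $y$ be a
bounded entropy solution of average $c$. If $\alpha$ is affine near $c$ with a
slope $\rho\neq0$, then $y$ converges in $L^1$ to a solution of period
$1/|\rho|$ in time. Otherwise $y$ converges in $L^1$ to a stationary solution.
\end{statement}

Unlike what happens for $H=H(p)$, non-stationary limits can occur although
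$\partial_{pp}H\neq0$ almost everywhere, see \ref{ex2}.

\subsection{}\label{cor}
Solutions without shocks have no transient regime.

\begin{statement}{Corollary}
A bounded entropy solution which is continuous on $[0,\infty)\times\Tm$ is the
restriction of a $\rho$-quasi-periodic solution, for some $\rho$.
\end{statement}

Suppose in particular that $H$ is $C^2$, and that the images of a $C^1$ graph
of $\Tm\times\Rm$ under the Hamiltonian flow are $C^1$ graphs for all $t\geq0$
and stay in a compact set. These graphs form a classical solution of $(B)$, so
they move periodically or quasi-periodically. This is a counterpart, with no
twist condition, of the converse to Birkhoff's theorem given in \cite[1.15]{B}.

\subsection{}
As in \cite{B}, we first work with $(HJ)$ and return to $(B)$ at the end.
Minimising curves are replaced by curves along which the difference of two
solutions stays close to its maximum. They are introduced in Section \ref{C},
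where they also show that sign changes cannot be created. This last idea is
borrowed from the theory of parabolic equations, see Matano \cite{Mat} and
Fiedler and Mallet-Paret \cite{FMP}. Section \ref{R} contains the two main
steps. By gluing solutions along these curves, we show that their mean speed is
the slope of $\alpha$. We then compare such a curve with its own translates in
time, in order to bound $u_{t+n}-u_t$ in terms of $|n\rho|_\Tm$. The statements
on entropy solutions are deduced in Section \ref{E}.

\section{Comparison principle and Hamilton-Jacobi equation}\label{C}

In this section and the next, solutions are solutions of $(HJ)$ in the sense of
\ref{def}. General facts on viscosity solutions can be found in \cite{Bar}. We
shall often use the following remark. If $\partial_xu$ takes its values in a
closed interval $J$, then the property for $u$ of being a solution depends only
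on the values of $H$ for $p\in J$.

\subsection{}\label{comp}
We start from a classical local form of the comparison principle.

\begin{statement}{Lemma}
Let $u$ be a Lipschitz subsolution and $v$ a Lipschitz supersolution of $(HJ)$
on $[s,t]\times\Rm$, and let $w=u-v$. For each $\epsilon>0$ there is
$\Lambda>0$ such that, for $s\leq\tau\leq\tau'\leq t$,
$$
w(\tau',x)\leq\max_{|\xi-x|\leq\Lambda(\tau'-\tau)}w(\tau,\xi)
+\epsilon(\tau'-\tau).
$$
In particular, if $w$ is periodic in $x$, then $\max w_\tau$ is non-increasing
in $\tau$.
\end{statement}

\begin{proof}
Let $K$ be a Lipschitz constant in $x$ for $u$ and $v$. By uniform continuity
there is $\Lambda$ such that
$|H(\tau,x,p)-H(\tau,x,p')|\leq\epsilon+\Lambda|p-p'|$ for $|p|,|p'|\leq K$.
Suppose that $\phi$ is $C^1$ and that $w-\phi$ has a strict local maximum at an
interior point $z_0$. For small $\eta>0$, the function
$u(z)-v(z')-\phi(z)-|z-z'|^2/2\eta$ has a local maximum $(z,z')$, which tends
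to $(z_0,z_0)$ as $\eta\lto0$. With $(\sigma,p)=(z-z')/\eta$, we have
$|p|\leq K$, $|p+\partial_x\phi(z)|\leq K$, and
$$
\partial_t\phi(z)+\sigma+H\big(z,p+\partial_x\phi(z)\big)\leq0
\leq\sigma+H(z',p).
$$
In the limit, $\partial_t\phi(z_0)\leq\epsilon+\Lambda|\partial_x\phi(z_0)|$.
So $w$ is a subsolution of $\partial_tw=\epsilon+\Lambda|\partial_xw|$. The
right-hand side of the desired inequality is the Hopf--Lax solution of this
equation with value $w_\tau$ at time $\tau$, and the standard comparison
theorem applies.
\end{proof}

For two solutions of the same slope, the intervals $w_\tau(\Tm)$ therefore
decrease with $\tau$. In particular a solution is determined by its initial
value.

\subsection{}\label{curves}
The next statement is our substitute for backward characteristics.

\begin{statement}{Lemma}
Let $u$ and $v$ be solutions on $[s,t]$, of any slopes, and let $w=u-v$. If
$w(t,x)>k$, there is a continuous curve $\gamma:[s,t]\lto\Rm$ such that
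$\gamma(t)=x$ and $w(\tau,\gamma(\tau))>k$ for all $\tau$. The same holds with
both inequalities reversed.
\end{statement}

\begin{proof}
Choose $\epsilon>0$ with $\epsilon(t-s)<w(t,x)-k$, take $\Lambda$ from
\ref{comp}, and set $\eta=(t-s)/N$. Starting from $x_0=x$, we find points
$x_1,\dots,x_N$ such that $|x_{i+1}-x_i|\leq\Lambda\eta$ and
$$
w\big(t-(i+1)\eta,x_{i+1}\big)\geq w(t-i\eta,x_i)-\epsilon\eta .
$$
Along the broken line through the points $(t-i\eta,x_i)$ we have
$w\geq w(t,x)-\epsilon(t-s)-C(1+\Lambda)\eta$, where $C$ is a Lipschitz
constant of $w$. This exceeds $k$ when $N$ is large. For the last assertion,
exchange $u$ and $v$.
\end{proof}

\subsection{}\label{sturm}
A curve on which $w>k$ cannot meet a curve on which $w<k$. This has the
following consequences.

\begin{statement}{Proposition}
Let $w=u-v$ be the difference of two solutions, and let $s<t$.
\begin{itemize}
\item[$i.$] If $w_s$ is non-decreasing, then so is $w_t$.
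\item[$ii.$] If the slopes are equal, then for each interval $J\subset\Rm$,
$$
\int_{\Tm\cap\{w_t\in J\}}|\partial_xw_t|\,dx\leq
\int_{\Tm\cap\{w_s\in J\}}|\partial_xw_s|\,dx .
$$
In particular $\|\partial_xw_t\|_{L^1}$ is non-increasing in $t$.
\item[$iii.$] If the slopes are equal and $\osc w_t\lto0$ as $t\lto\infty$,
then $\|\partial_xw_t\|_{L^1}\lto0$.
\end{itemize}
\end{statement}

\begin{proof}
Suppose that $w(t,x)>k>w(t,x')$ with $x<x'$. The curves given by \ref{curves}
at these two points do not meet, so they are still in the same order at time
$s$. Then $w_s$ is not non-decreasing. This proves $i$.

Let $N_\tau(k)$ be the number of points of $\Tm$ where $w_\tau=k$. By the area
formula, the two integrals in $ii.$ are $\int_JN_t(k)\,dk$ and
$\int_JN_s(k)\,dk$. For almost every $k$, the number $N_t(k)$ is finite and
$w_t$ has a non-zero derivative at each point of $\{w_t=k\}$. Fix such a $k$,
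with $N=N_t(k)>0$. Then $N$ is even, and there are points
$x_1<\dots<x_N<x_1+1$ at which the signs of $w_t-k$ alternate. Let
$\gamma_1,\dots,\gamma_N$ be the corresponding curves from \ref{curves}, and
let $\gamma_{N+1}=\gamma_1+1$. Consecutive curves do not meet, hence
$\gamma_1(s)<\dots<\gamma_{N+1}(s)$, and the signs of $w_s-k$ alternate at these
points. So $N_s(k)\geq N_t(k)$, which gives $ii$.

In case $iii.$, the intervals $J_t=w_t(\Tm)$ decrease to a point $k$. By $ii.$
and dominated convergence,
$$
\|\partial_xw_t\|_{L^1}\leq\int_{\Tm\cap\{w_s\in J_t\}}|\partial_xw_s|\,dx
\lto\int_{\Tm\cap\{w_s=k\}}|\partial_xw_s|\,dx=0 .\qedhere
$$
\end{proof}

\subsection{}\label{cut}
We now discuss the hypothesis $(Bd)$.

\begin{statement}{Lemma}
If $H$ vanishes for $|p|\geq R$, then $(Bd)$ holds.
\end{statement}

\begin{proof}
Approximate $H$ uniformly by smooth periodic Hamiltonians $H_j$ which vanish
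for $|p|\geq R+1$. Let $f$ be a primitive of $y_0$. It is classical that the
Cauchy problem for $H_j$ with initial value $f$ has a viscosity solution $u^j$
which is Lipschitz on bounded time intervals. By uniqueness it has the same
slope as $f$. If $K\geq\max(R+1,\|y_0\|_\infty)$, the functions $\pm Kx$ are
solutions, so $|\partial_xu^j|\leq K$ by \ref{sturm} $i$. The equation then
bounds $\partial_tu^j$. A subsequence converges locally uniformly, and its limit
is the required solution.
\end{proof}

\subsection{}\label{barriers}
This allows us to treat the cases listed in the introduction.

\begin{statement}{Proposition}
The hypothesis $(Bd)$ holds in the cases $a$, $b$ and $c$ of \ref{bd}.
\end{statement}

\begin{proof}
It is enough to find, for each large $R$, solutions $u^\pm$ on $[0,\infty)$
with $\partial_xu^+_0\geq R$ and $\partial_xu^-_0\leq-R$. Indeed, let $K$ bound
$|\partial_xu^\pm|$, and multiply $H$ by a compactly supported continuous
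function of $p$ equal to $1$ on $[-K,K]$. If $|y_0|\leq R$, the solution $u$
given by \ref{cut} satisfies
$\partial_xu^-\leq\partial_xu\leq\partial_xu^+$ by \ref{sturm} $i$. It is
therefore a solution for $H$.

In case $a$, take $u^\pm=\pm Rx-\int_0^tH(s,0,\pm R)\,ds$.

In case $b$, let $M$ be the maximum of $|H|$ for $|p|\leq\|y_0\|_\infty$, and
let $\tilde H$ be the truncation of $H$ at the levels $\pm(M+1)$. It is of type
$a$. Comparing the solution $u$ for $\tilde H$ with $u_0\pm Mt$, and then with
its own translates in time, we get $|\partial_tu|\leq M$. The viscosity
inequalities for $\tilde H$ then imply those for $H$.

In case $c$, let $H_0$ be the Tonelli Hamiltonian. We use the following facts
from \cite[Section 2]{B}. For each $c$, the equation associated with $H_0$ has a
solution $v$ of slope $c$ on $\Rm$ whose time slices are semi-concave. It
satisfies
$$
v(t,x)=\min_{\xi\in\Rm}\big(v(t-1,\xi)+A_t(\xi,x)\big),
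$$
where $A_t(\xi,x)$ is the minimal action from $(t-1,\xi)$ to $(t,x)$. If $v_t$
is differentiable at $x$, the minimum is attained at the position $\xi$, at time
$t-1$, of the orbit which passes through $(x,\partial_xv(t,x))$ at time $t$.
Suppose that $|\partial_xv(t,x)|\leq R$ at such a point. By completeness and
periodicity, $|x-\xi|$ is bounded in terms of $R$. Comparing $\xi$ with
$\xi\pm1$ gives
$$
|c|\leq\max_\pm A_t(\xi\pm1,x)-A_t(\xi,x)\leq C(R),
$$
because the Lagrangian is bounded below and $A_t$ is at most the action of a
straight segment. So, for $|c|>C(R)$, the periodic function $\partial_xv_t$
avoids $[-R,R]$. As it has no upward jump, its sign is constant, and is that of
$c$. For large $R$ the function $v$ is thus a solution for $H$ as well, and it
provides $u^+$ or $u^-$.
\end{proof}

\subsection{}\label{alpha}
Assume $(Bd)$. If $f$ is a Lipschitz function with $f(x+1)=f(x)+c$, let $Vf$ be
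the value at time $1$ of the solution starting from $f$ at time $0$. The
operator $V$ is monotone, commutes with the addition of constants, and does not
increase uniform distances. The next result is a variant of the classical
solution of the cell problem \cite{LPV}.

\begin{statement}{Proposition}
For each $c$ there is a unique number $\alpha(c)$ such that, for all $f$ as
above and all $n\geq1$,
\begin{equation}\label{minmax}
\min(V^nf-f)\leq-n\alpha(c)\leq\max(V^nf-f).
\end{equation}
There is a solution $v$ of slope $c$ on $\Rm$ with
$v(t+1,x)=v(t,x)-\alpha(c)$. We call such solutions $1$-periodic. Given a
$1$-periodic solution $v'$ of slope $c'<c$, one can choose $v$ so that $v-v'$ is
non-decreasing in $x$.
\end{statement}

\begin{proof}
The sequence $\max(V^nf-f)$ is subadditive and the sequence $\min(V^nf-f)$ is
superadditive. Their difference is bounded, by $(Bd)$. Fekete's lemma gives a
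unique number $\alpha(c)$ satisfying \eqref{minmax}. It does not depend on $f$,
because $V$ does not increase distances.

The functions $f^n=V^nf+n\alpha(c)$ are equi-Lipschitz and stay at bounded
distance from $f$. Let $g=\limsup f^n$. By equicontinuity and periodicity,
$f^n\leq g+o(1)$ uniformly. Hence $f^{n+1}\leq Vg+\alpha(c)+o(1)$, and
$g\leq Vg+\alpha(c)$. The sequence $V^ng+n\alpha(c)$ is therefore
non-decreasing. It is equi-Lipschitz and stays at bounded distance from $g$, so
it converges uniformly to a function $v_0$ with $Vv_0=v_0-\alpha(c)$. This gives
$v$.

For the last assertion, start from $f=v'_0+(c-c')x$. By \ref{sturm} $i$, the
property of being the sum of $v'_0$ and of a non-decreasing function is
preserved by $V$. It is also preserved by upper limits. So it holds for $v_0$,
and \ref{sturm} $i$ together with periodicity concludes the proof.
\end{proof}

By comparison with $v$, the function $u(t,x)-cx+\alpha(c)t$ is bounded for
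every solution $u$ of slope $c$ on $[0,\infty)$.

\section{Rotation number and convergence of viscosity solutions}\label{R}

We assume $(Bd)$ in this section.

\subsection{}\label{glue}
Two distinct solutions of slope $c$ can be glued together to form subsolutions
and supersolutions of all nearby slopes. This leads to the following estimate.

\begin{statement}{Lemma}
Let $u$ and $v$ be solutions of slope $c$ on $[s,t]$, and set $w=u-v$ and
$\delta=\osc w_s$. Let $a<b$, and let $\gamma^\pm:[s,t]\lto\Rm$ be continuous
curves such that
$$
w(\tau,\gamma^-(\tau))<a<b<w(\tau,\gamma^+(\tau))\qquad\text{for all }\tau .
$$
Let $|e|\leq b-a$, let $z$ be a solution of slope $c+e$ on $[s,t]$, and set
$F=z-v-ex$. Then, for all $x$,
$$
\min F_s-4\delta\leq F(t,x)+e\big(\gamma^+(t)-\gamma^+(s)\big)
\leq\max F_s+4\delta .
$$
\end{statement}

\begin{proof}
The difference $\gamma^--\gamma^+$ is never an integer. After adding an integer
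to $\gamma^-$, we may assume that $\gamma^+<\gamma^-<\gamma^++1$. The strip
$[s,t]\times\Rm$ is then the union, over $j\in\Zm$, of the regions
$$
P_j=\{\gamma^+(\tau)+j\leq x\leq\gamma^-(\tau)+j\},\qquad
Q_j=\{\gamma^-(\tau)+j\leq x\leq\gamma^+(\tau)+j+1\}.
$$
Choose $k$ such that $k$ and $k'=k-e$ both belong to $[a,b]$, and define
$$
S=\begin{cases}
je+\max(u,\,v+k)&\text{on }P_j,\\
je+\max(u+e,\,v+k)&\text{on }Q_j,
\end{cases}
\qquad
S'=\begin{cases}
je+\min(u,\,v+k')&\text{on }P_j,\\
je+\min(u,\,v+k)&\text{on }Q_j.
\end{cases}
$$
Near the curve $\gamma^-+j$ we have $w<a$, and the formulas on both sides give
$S=v+k+je$ and $S'=u+je$. Near the curve $\gamma^++j$ we have $w>b$, and the
formulas on both sides give $S=u+je$ and $S'=v+k'+je$. Hence $S$ is locally a
maximum of solutions, and $S'$ is locally a minimum of solutions. It follows
that $S$ is a Lipschitz subsolution and $S'$ a Lipschitz supersolution. Both
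increase by $c+e$ when $x$ increases by $1$.

By \ref{comp}, all the values of $w$ lie in the interval $w_s(\Tm)$, which has
length $\delta$ and contains $[a,b]$. In particular $|e|\leq\delta$. On
$P_j\cup Q_j$, each of the three quantities
$$
S-v-k-je,\qquad S'-v-k'-je,\qquad je-e\big(x-\gamma^+(\tau)\big)
$$
is therefore at most $\delta$ in absolute value. Consequently
$$
\big|(z-S)-(F+e\gamma^+(\tau)-k)\big|\leq2\delta,\qquad
\big|(z-S')-(F+e\gamma^+(\tau)-k')\big|\leq2\delta .
$$
By \ref{comp}, $\min(z-S)_\tau$ is non-decreasing and $\max(z-S')_\tau$ is
non-increasing. Comparing the times $s$ and $t$ gives the two inequalities.
\end{proof}

\subsection{}\label{rateproof}
We can already prove Theorem \ref{rate}. Let $w=u-v$ and $0<r<\delta(m+n)$.
Choose $a$ and $b=a+r$ in the interior of $w_{m+n}(\Tm)$. Lemma \ref{curves}
provides curves $\gamma^\pm$ on $[m,m+n]$ as in \ref{glue}. Set
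$\lambda=(\gamma^+(m+n)-\gamma^+(m))/n$. Given $|e|\leq r$, let $z$ be the
solution with $z_m=v_m+ex$. Then $F_m=0$, so that
$|F_{m+n}+ne\lambda|\leq4\delta(m)$. Since $v$ is $1$-periodic,
$$
z_{m+n}-z_m=F_{m+n}-n\alpha(c).
$$
By \eqref{minmax}, this function takes the value $-n\alpha(c+e)$ at some point.
Hence
$$
|\alpha(c+e)-\alpha(c)-\lambda e|\leq4\delta(m)/n,
$$
which is the first assertion.

The function $\delta$ is non-increasing. If its limit is positive, we take
$m=0$ and let $n\lto\infty$, and we find that $D(c,r)=0$ for small $r$. Thus
\begin{equation}\label{nonaffine}
\delta(t)\lto0\quad\text{if $\alpha$ is affine on no neighbourhood of $c$.}
\end{equation}
If $D(c,r)\geq\kappa r^\beta$ for small $r$, it follows that
$\kappa\,\delta(m+n)^\beta\leq4\delta(m)/n$ for large $m$. When $\beta=1$, this
gives $\delta(m+n)\leq\delta(m)/2$ for a fixed $n\geq8/\kappa$. When $\beta>1$,
take $m=n=2^j$. The numbers $a_j=2^{j/(\beta-1)}\delta(2^j)$ satisfy
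$a_{j+1}^\beta\leq Ca_j$ for large $j$, with $C$ independent of $j$, so they are
bounded. \qed

\subsection{}\label{double}
Suppose now that $\alpha$ is affine with slope $\rho$ near $c$. Adding a
constant to $H$, we arrange that $\alpha(c)=0$. Let $u$ be a solution of slope
$c$ on $[0,\infty)$, and let $K>0$ bound $|\partial_xu|$. For each integer
$n\geq1$, the function
$$
w^n(t,x)=u(t+n,x)-u(t,x)
$$
is the difference of two solutions of slope $c$. The functions $|w^n|$ are all
bounded by one constant $B$. By \eqref{minmax} and \ref{comp}, we have
$\min w^n_t\leq0\leq\max w^n_t$ for all $t$, and $\max w^n_t$ decreases to a
limit $M(n)\geq0$. Clearly $M(2n)\leq2M(n)$. The key point is that this is
almost an equality when $n\rho$ is close to an integer.

\begin{statement}{Lemma}
We have $2M(n)\leq M(2n)+2K|n\rho|_\Tm$.
\end{statement}

\begin{proof}
We may assume that $M(n)>0$. Fix $0<\eta<M(n)/3$, and fix $s$ such that
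$w^{2n}\leq M(2n)+\eta$ on $[s,\infty)\times\Rm$. Let $N$ be a large integer
and $t=s+Nn$. By \ref{curves} there are curves $\gamma^-$ and $\gamma=\gamma^+$
on $[s,t]$ such that $w^n<a:=\eta$ along $\gamma^-$ and $w^n>b:=M(n)-\eta$
along $\gamma$.

Fix $e\in\,]0,b-a]$ so small that $\alpha(c+e)=e\rho$, and fix a $1$-periodic
solution $z$ of slope $c+e$. We apply \ref{glue} to the solutions
$u(\cdot+n,\cdot)$ and $u$. The function $F=z-u-ex$ is such that
$F(\tau,x)+e\rho\tau$ is bounded on $[0,\infty)\times\Rm$. We obtain
\begin{equation}\label{speed}
|\gamma(t)-\gamma(s)-Nn\rho|\leq C,
\end{equation}
where $C$ does not depend on $N$.

On the other hand, $w^{2n}(\tau,x)=w^n(\tau,x)+w^n(\tau+n,x)$, and $w^n$ is
periodic and $2K$-Lipschitz in $x$. Taking $x=\gamma(\tau)$, with
$\tau\in[s,t-n]$, we get
$$
M(2n)+\eta\geq2\big(M(n)-\eta\big)-2K\,|\gamma(\tau+n)-\gamma(\tau)|_\Tm .
$$
In other words $|\gamma(\tau+n)-\gamma(\tau)|_\Tm\geq d$, where
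$d=(2M(n)-M(2n)-3\eta)/2K$. Suppose that $d>0$. By continuity, the function
$\gamma(\tau+n)-\gamma(\tau)$ stays in a single interval $[j+d,j+1-d]$ with
$j\in\Zm$. So does the mean of its values at $\tau=s,s+n,\dots,t-n$, which is
$(\gamma(t)-\gamma(s))/N$. Together with \eqref{speed}, this gives
$|n\rho|_\Tm\geq d-C/N$. Letting $N\lto\infty$, we conclude that
$d\leq|n\rho|_\Tm$, an inequality which also holds if $d\leq0$. It remains to
let $\eta\lto0$.
\end{proof}

Since $|2^in\rho|_\Tm\leq2^i|n\rho|_\Tm$, iterating the Lemma $j$ times yields
$M(n)\leq2^{-j}B+jK|n\rho|_\Tm$. The same proof applies to $-w^n$, the two
solutions being exchanged. Therefore
\begin{equation}\label{modulus}
\lim_{t\to\infty}\|u_{t+n}-u_t\|_\infty\leq\mu(|n\rho|_\Tm),
\qquad\text{where}\quad \mu(r)=\inf_{j\geq0}\big(2^{-j}B+jKr\big).
\end{equation}
Note that $\mu(0)=0$ and that $\mu(r)=O(r\log(1/r))$ as $r\lto0$.

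\subsection{}\label{mainu}
We arrive at the description of the asymptotic behaviour for $(HJ)$. Let $\rho$
be the slope of $\alpha$ if $\alpha$ is affine near $c$, and let $\rho=0$
otherwise.

\begin{statement}{Theorem}
Let $u$ be a solution of slope $c$ on $[0,\infty)$, with $|\partial_xu|\leq K$.
There are solutions $u^\theta$, $\theta\in G_\rho$, of slope $c$ on $\Rm$, which
depend continuously on $\theta$ for the uniform distance on $\Rm\times\Rm$, and
which satisfy $|\partial_xu^\theta|\leq K$,
$$
u^\theta(t+1,x)=u^{\theta+\rho}(t,x)-\alpha(c),\qquad\text{and}\qquad
\lim_{t\to\infty}\|u_t-u^0_t\|_\infty=0 .
$$
If $\alpha$ is affine on no neighbourhood of $c$, then $u^0$ is independent of
$u$, up to an additive constant.
\end{statement}

\begin{proof}
We may assume that $\alpha(c)=0$. Suppose first that $\alpha$ is not affine near
$c$, and fix a $1$-periodic solution $v$ of slope $c$. By \eqref{nonaffine}, the
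intervals $(u_t-v_t)(\Tm)$ decrease to a point $k$. We set $u^0=v+k$. This
function is the limit of $u(\cdot+n,\cdot)$, so $|\partial_xu^0|\leq K$.

Suppose now that $\alpha$ is affine near $c$. By Ascoli's theorem there are
integers $n_i\lto\infty$ such that $u(\cdot+n_i,\cdot)$ converges locally
uniformly to a solution $U$ on $\Rm$, and such that $n_i\rho$ converges to some
$\theta_0\in G_\rho$. In view of \eqref{modulus},
$$
\|U_{t+n}-U_t\|_\infty\leq\mu(|n\rho|_\Tm)\qquad
\text{for all }t\in\Rm\text{ and }n\in\Zm .
$$
The map which sends $n\rho\in\Tm$ to $U(\cdot+n,\cdot)$ is thus well defined and
uniformly continuous on a dense subgroup of $G_\rho$. It extends to a continuous
family of solutions $U^\theta$, $\theta\in G_\rho$, with
$U^\theta_{t+1}=U^{\theta+\rho}_t$ and $|\partial_xU^\theta|\leq K$. Set
$u^\theta=U^{\theta-\theta_0}$. Then $u^0_{n_i}=U_0^{n_i\rho-\theta_0}$ converges
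uniformly to $U_0$, and so does $u_{n_i}$. Since $\|u_t-u^0_t\|_\infty$ is
non-increasing, it tends to $0$.
\end{proof}

\section{Entropy solutions}\label{E}

\subsection{}\label{L1}
Let us prove $i.$ and $ii.$ in Theorem \ref{main2}. After an integer translation
of time, the solution $y=\partial_xu$ is defined on $[0,\infty)$. Take
$u^\theta$ from \ref{mainu} and set $\omega^\theta=\partial_xu^\theta$. By
\ref{sturm} $iii$, we have $\|y_t-\omega^0_t\|_{L^1}\lto0$. In case $i.$, the
limit $\omega^0$ is $1$-periodic and does not depend on $y$, so it is the only
$1$-periodic solution of average $c$.

In case $ii.$, it remains to prove continuity in $\theta$. The quantity
$$
d_t(\theta,\theta')=\|\omega^\theta_t-\omega^{\theta'}_t\|_{L^1}
$$
is the total variation of $u^\theta_t-u^{\theta'}_t$, so it is lower
semi-continuous in $(\theta,\theta')$. By \ref{sturm} $ii$ it is non-increasing
in $t$, and $d_{t+1}(\theta,\theta')=d_t(\theta+\rho,\theta'+\rho)$. The
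positive multiples of $\rho$ are dense in $G_\rho$, hence
$d_t(\theta+\sigma,\theta'+\sigma)\leq d_t(\theta,\theta')$ for all
$\sigma\in G_\rho$. Using $-\sigma$ as well, we see that equality holds. It
follows that $d_t$ is invariant under translations and independent of $t$.
Finally, the map $\theta\lmto\omega^\theta_0\in L^1$ is the pointwise limit of
the continuous maps $\theta\lmto j\big(u^\theta_0(\cdot+1/j)-u^\theta_0\big)$.
By Baire's theorem it has a point of continuity. By invariance it is continuous
everywhere, and the continuity is uniform in $t$. \qed

\subsection{}\label{mainproof}
Theorem \ref{main} follows. Let $|y|\leq K$, and multiply $H$ by a compactly
supported continuous function of $p$ equal to $1$ on $[-K,K]$. The new
Hamiltonian satisfies $(Bd)$ by \ref{cut}, and $y$ is still a solution. The
solutions $\omega^\theta$ obtained in \ref{L1} are bounded by $K$, so they solve
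the original equation. \qed

\subsection{}
We turn to $iii.$ in Theorem \ref{main2}. Suppose that $H$ is strictly convex in
$p$ and that $\alpha$ is affine on $[c_1,c_3]$, with an irrational slope $\rho$.
Pick $c_2\in\,]c_1,c_3[$. By \ref{alpha} there are $1$-periodic solutions $v^i$
of slopes $c_i$ whose derivatives satisfy $y^1\leq y^2\leq y^3$. Set
$$
f=v^2-v^1,\qquad g=v^3-v^2,\qquad h=f+g,\qquad \ell=c_3-c_1 .
$$
With $H^i=H(t,x,y^i)$, we have almost everywhere
$$
\mathcal J:=\partial_tf\,\partial_xg-\partial_xf\,\partial_tg
=(y^2-y^1)(H^3-H^2)-(y^3-y^2)(H^2-H^1).
$$
By strict convexity $\mathcal J\geq0$, with equality only where
$\partial_xf\,\partial_xg=0$. The gradients of $f$ and $g$ are periodic in both
variables, and their means are both proportional to $(-\rho,1)$. The mean of the
Jacobian $\mathcal J$ is the determinant of these means, which is $0$. Therefore
$\mathcal J=0$ and $\partial_xf\,\partial_xg=0$ almost everywhere.

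For $k\in\Zm\setminus\{0\}$, the function $\psi=\exp(2\pi ikh/\ell)$ is
Lipschitz and periodic in $x$. Let $\Phi_k(t)=\int_\Tm\psi\,\partial_xf\,dx$. An
integration by parts, justified by mollifying $f$ and $\psi$, gives
$$
\Phi_k(t+1)-\Phi_k(t)=\int_t^{t+1}\!\!\int_\Tm
\big(\partial_t\psi\,\partial_xf-\partial_x\psi\,\partial_tf\big)
=-\frac{2\pi ik}{\ell}\int_t^{t+1}\!\!\int_\Tm\psi\,\mathcal J=0 .
$$
But $h(t+1,x)=h(t,x)-\rho\ell$, so $\Phi_k(t+1)=e^{-2\pi ik\rho}\Phi_k(t)$. As
$\rho$ is irrational, $\Phi_k$ vanishes identically.

Fix a time $t$ at which $\partial_xf\,\partial_xg=0$ for almost every $x$. Since
$0\leq\partial_xf\leq\partial_xh$, we can write $f_t=\Theta\circ h_t$, where
$\Theta$ is Lipschitz and $\Theta(s+\ell)=\Theta(s)+c_2-c_1$. Then
$0=\Phi_k(t)=\int_0^\ell e^{2\pi iks/\ell}\,\Theta'(s)\,ds$ for all $k\neq0$, so
$\Theta'$ is the constant $\lambda=(c_2-c_1)/\ell\in\,]0,1[$. We get
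$$
0=\partial_xf_t\,\partial_xg_t=\lambda(1-\lambda)(\partial_xh_t)^2
$$
almost everywhere. This is impossible, because $\partial_xh_t$ has average
$\ell>0$. \qed

\subsection{}
We now prove Corollary \ref{auto}. For each $T>0$, the function $y(Tt,x)$ is a
solution for the Hamiltonian $TH$, which is $1$-periodic and has the effective
Hamiltonian $T\alpha$. If $\alpha$ is affine near $c$ with slope $\rho\neq0$, we
apply Theorem \ref{main2} with $T=1/|\rho|$. The slope becomes $\pm1$, so $y$
converges to a $T$-periodic solution. In the other cases, Theorem \ref{main2}
shows that $y$ converges to a $T$-periodic solution for every $T>0$. Then
$\|y_{t+T}-y_t\|_{L^1}\lto0$ for every $T$, and the $1$-periodic limit of $y$ is
stationary. \qed

\subsection{}\label{ex2}
Here is the example announced in \ref{auto}. Let
$P(x,E)=E+\frac14E^2\sin(2\pi x)$ for $|E|\leq1$, so that
$\partial_EP\geq1/2$. Define $H$ on the annulus $\{P(x,-1)\leq p\leq P(x,1)\}$
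by $H(x,P(x,E))=E$, and extend it to a smooth coercive Hamiltonian with
$\partial_{pp}H\neq0$ almost everywhere. This is possible because, on the
annulus, $\partial_{pp}H$ vanishes only where $\sin(2\pi x)=0$. The curves
$p=P(x,E)$ are orbits of the Hamiltonian flow, and their period is
$\int_\Tm\partial_EP\,dx=1$. The zero section is one of them. If $y_0$ is small
in $C^1$, its graph therefore remains a graph for $t\in[0,1]$, and it returns to
itself at time $1$. We obtain a $1$-periodic classical solution, which is not
stationary unless $H(x,y_0(x))$ is constant. Accordingly, $\alpha(c)=c$ on
$[-1,1]$.

\subsection{}
We finish with Corollary \ref{cor}. As in \ref{mainproof} we may assume $(Bd)$,
and we may also assume that $\alpha(c)=0$. Write $y=\partial_xu$. Both partial
derivatives of $u$ are continuous, so $u$ is a $C^1$ solution. Then $u(-t,x)$ is
a classical solution, hence a viscosity solution, for the Hamiltonian
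$-H(-t,x,p)$. Lemma \ref{comp} can thus be applied in both directions of time,
and it shows that $\|u_{t+n}-u_t\|_\infty$ does not depend on $t\geq0$. Take
$u^\theta$ from \ref{mainu}, and choose integers $n_i\lto\infty$ with
$|n_i\rho|_\Tm\lto0$. For $t\geq0$,
$$
\|u_{t+n_i}-u_t\|_\infty=\lim_{\tau\to\infty}\|u_{\tau+n_i}-u_\tau\|_\infty
\leq\|u^{n_i\rho}-u^0\|_\infty\lto0 .
$$
At the same time $u_{t+n_i}-u^{n_i\rho}_t\lto0$ and $u^{n_i\rho}_t\lto u^0_t$.
Hence $u_t=u^0_t$, and $y$ is the restriction of $\omega^0$. \qed

\end{document}
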